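\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}

\title{A Short Proof of the Sharp Ramsey Theorem\\ for Ordered Hypergraph Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Sauermann and Zakharov that among more
than $2^{r-1}(r-1)!\,m^{2^r-1}$ pairwise disjoint $r$-subsets of a linearly
ordered set there are $m+1$ of which every two interleave in the same way. The
proof uses only the pigeonhole principle, and it gives their multiparameter
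extension with the same constant.

The approach also shows that for fixed $r$ and $m\to\infty$, the best possible
constant in this theorem is $(r-1)!+o(1)$. This provides an asymptotic estimate
asked for by Anastos, Jin, Kwan, and Sudakov.
\end{abstract}

\section{Introduction}

Results in Ramsey theory promise a regular piece inside every large structure.
When the structure comes from a linear order, this piece is often of polynomial
size. The model example is the theorem of Erd\H{o}s and Szekeres~\cite{ES} on
monotone subsequences, for which Seidenberg~\cite{Sei} found a proof of a few
lines. This paper gives a proof in the same spirit for ordered hypergraph
matchings.

An \emph{ordered $r$-uniform hypergraph matching}, or simply a \emph{matching},
is a finite family of pairwise disjoint $r$-element subsets, called
\emph{edges}, of a linearly ordered set of vertices. Given two edges, read their
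$2r$ vertices from left to right, writing $\A$ for the vertices of the edge that
starts first and $\B$ for the others. The words obtained in this way are the
\emph{$r$-patterns}. For instance, $\{1,4,5\}$ and $\{2,3,6\}$ form the pattern
$\mathrm{ABBAAB}$. A \emph{$P$-clique} is a set of edges of which every two form
the pattern $P$.

How large can a matching be if none of its cliques has more than $m$ edges? For
$r=2$ the answer is $m^3$, see Dudek, Grytczuk, and Ruci\'nski~\cite{DGR22} and
also~\cite{HJW}. For general $r$, Dudek, Grytczuk, and Ruci\'nski~\cite{DGR}
proved the bound $O_r(m^{3^{r-1}})$. Anastos, Jin, Kwan, and Sudakov~\cite{AJKS}
lowered the exponent to $(r+1)2^{r-2}$, found examples with $m^{2^r-1}$ edges,
and showed that these have the right order of magnitude for $r=3$ and $r=4$.
Sauermann and Zakharov~\cite{SZ} then settled the exponent for every $r$.

\begin{theorem}[Sauermann--Zakharov]\label{thm-main}
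Let $r$ and $m$ be positive integers, and let $\HH$ be an ordered $r$-uniform
hypergraph matching with no $P$-clique of size $m+1$ for any $r$-pattern $P$.
Then
\[
|\HH|\le 2^{r-1}(r-1)!\cdot m^{2^r-1}.
\]
\end{theorem}

They also proved a version with a separate bound for each pattern, which needs a
little notation. Write $[n]=\{1,\dots,n\}$, and let $S\subseteq[r-1]$. Cutting
$[r]$ between $j$ and $j+1$ for every $j\in S$ leaves $|S|+1$ intervals, the
\emph{blocks} of $S$. Replace each block $I$ by one of the words
$\A^{|I|}\B^{|I|}$ and $\B^{|I|}\A^{|I|}$, using the former for the first block.
Let $\PP(S)$ be the set of the $2^{|S|}$ patterns obtained. For example, if
$r=3$, then $\PP(\{2\})=\{\mathrm{AABBAB},\mathrm{AABBBA}\}$. The sets $\PP(S)$
are disjoint, since $j\in S$ exactly when the first $2j$ letters include $j$
letters $\A$. The patterns in their union are called
\emph{collectable}~\cite{DGR}.

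Fix a positive integer $m_P$ for each collectable $r$-pattern $P$. Call a
matching \emph{admissible} if, for each such $P$, its $P$-cliques have size at
most $m_P$. Put
\[
w(S)=\prod_{P\in\PP(S)}m_P
\qquad\text{and}\qquad
W=\sum_{S_0\subset S_1\subset\dots\subset S_{r-1}}w(S_0)w(S_1)\cdots w(S_{r-1}),
\]
where the sum is over the $(r-1)!$ maximal chains of subsets of $[r-1]$, so that
$|S_k|=k$.

\begin{theorem}[Sauermann--Zakharov]\label{thm-upper}
Every admissible matching $\HH$ satisfies $|\HH|\le 2^{r-1}W$.
\end{theorem}

This is \cite[Theorem~1.2]{SZ}, where $S$ is recorded by the sequence of its
block sizes. If all $m_P$ equal $m$, then each chain contributes
$m^{1+2+\dots+2^{r-1}}=m^{2^r-1}$ to $W$. So Theorem~\ref{thm-upper} contains
Theorem~\ref{thm-main}.

Our main purpose is to give a simpler proof of Theorem~\ref{thm-upper}. As
in~\cite{SZ}, we add one element to $S$ at a time, and the recursion
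\eqref{eq-recursion} is essentially theirs. The difference lies in how it is
proved. A set $S$ breaks each edge into intervals, and the difficulty is that the
intervals of different edges may overlap. Sauermann and Zakharov \emph{remove
all overlaps}. They bound the average degree of an intersection graph, extract
an independent set by the Caro--Wei theorem, and encode this set by points. They
then apply a multi-dimensional Erd\H{o}s--Szekeres theorem, which they derive
from Dilworth's theorem.

We do the opposite, and \emph{make all pairs overlap}. Seidenberg's labels can be
given directly to the original edges, and two edges with the same label must
overlap. Within one label class, a single averaging then finishes the step. This
dispenses with the independent set theorem, with the intermediate class of
``interval-wise partite'' matchings and the dichotomy that produces
them~\cite[Proposition~3.3]{SZ}, and with the reduction to point sets. No outside
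result is used.

Of the two remaining ingredients, labelling by chain lengths goes back to
Seidenberg~\cite{Sei} and Mirsky~\cite{Mir}, and partial orders were applied to
this problem in~\cite{HJW,AJKS}. The averaging counts left endpoints of
intervals, as does the degree bound in~\cite{SZ}; endpoint counting of this kind
appears earlier in work of Alon~\cite{Alon}.

The label classes are also easy to analyse more precisely, and this leads to the
asymptotically best constant, which appears to be new. We begin with the
examples.

\begin{theorem}\label{thm-lower}
There is a matching with $W$ edges in which only collectable patterns occur and
every $P$-clique has size at most $m_P+1$. It is a disjoint union of admissible
matchings, one of size $w(S_0)\cdots w(S_{r-1})$ for each maximal chain.
\end{theorem}

The second sentence recovers the lower bound of \cite[Theorem~1.3]{SZ}, which
uses a single chain.

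\begin{theorem}\label{thm-asymptotic}
Let $\mu=\min_P m_P$. The largest size of an admissible matching is
$(1+O_r(\mu^{-2/3}))\,W$.
\end{theorem}

Let $L_r(n)$ be the largest clique size guaranteed in every ordered $r$-uniform
matching with $n$ edges. By Theorem~\ref{thm-asymptotic} with $m_P=m$ and
Theorem~\ref{thm-lower} with $m_P=m-1$, the largest matching as in
Theorem~\ref{thm-main} has $((r-1)!+o(1))\,m^{2^r-1}$ edges. Hence, for fixed $r$
and $n\to\infty$,
\[
L_r(n)=(1+o(1))\left(\frac{n}{(r-1)!}\right)^{1/(2^r-1)}.
\]
Such an estimate was asked for in \cite[Section~1.6]{AJKS}, already for $r\le4$.

Sections~\ref{sect-prelim} and~\ref{sect-upper} contain the entire proof of
Theorems~\ref{thm-main} and~\ref{thm-upper}. The additional
Theorems~\ref{thm-lower} and~\ref{thm-asymptotic} are proved afterwards, in
Sections~\ref{sect-lower} and~\ref{sect-asymptotic}.

\section{Preliminaries}\label{sect-prelim}

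We write $e_1<\dots<e_r$ for the vertices of an edge $e$. For a block
$I=\{a,\dots,b\}$, let $e_I$ be the interval $[e_a,e_b]$.

\begin{definition}
Let $S\subseteq[r-1]$. A matching $\FF$ is \emph{$S$-split} if $e_j<f_{j+1}$ for
all $e,f\in\FF$ and all $j\in S$. Two edges $e$ and $f$ \emph{$S$-overlap} if
$e_I\cap f_I\neq\emptyset$ for some block $I$ of $S$.
\end{definition}

In an $S$-split matching, all vertices indexed by one block come before all
vertices indexed by the next. (These are the $\lambda$-partite matchings
of~\cite{SZ}.)

\begin{lemma}\label{lem-label}
An admissible $S$-split matching $\FF$ can be partitioned into at most $w(S)$
classes so that any two edges in the same class $S$-overlap.
\end{lemma}

\begin{proof}
For $P\in\PP(S)$, write $e<_Pf$ if $e_I$ is entirely to the left of $f_I$ for
each block $I$ whose word in $P$ starts with $\A$, and entirely to the right of
$f_I$ for each other block. This is a strict partial order on $\FF$. Since $\FF$
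is $S$-split, its chains are $P$-cliques. So the size $h_P(e)$ of the longest
chain ending at $e$ lies in $[m_P]$. Classify the edges by their labels
$(h_P(e))_{P\in\PP(S)}$, which take at most $w(S)$ values. If $e$ and $f$ do not
$S$-overlap, say with $e_1<f_1$, then $e<_Pf$ for some $P\in\PP(S)$, and so
$h_P(e)<h_P(f)$.
\end{proof}

\section{Proof of the upper bound}\label{sect-upper}

Fix an admissible matching $\HH$, and let $N(S)$ be the largest size of an
$S$-split submatching of $\HH$. In particular, $N(\emptyset)=|\HH|$. We
abbreviate $S\cup\{j\}$ to $S+j$, and $j\in[r-1]\setminus S$ to $j\notin S$.

\begin{lemma}\label{lem-average}
Let $S\ne[r-1]$, and let $\GG\subseteq\HH$ be an $S$-split matching in which any
two edges $S$-overlap. Then $|\GG|\le 2\sum_{j\notin S}N(S+j)$.
\end{lemma}

\begin{proof}
For $j\notin S$, say that $e$ \emph{catches $f$ at $j$} if $e_j\le f_a<e_{j+1}$,
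where $a$ is the first element of the block containing $j$. Of any two distinct
edges of $\GG$, one catches the other. Indeed, suppose that $e_I$ meets $f_I$,
where $I=\{a,\dots,b\}$ and $e_a<f_a$. Then $f_a<e_b$, so $e$ catches $f$ at some
$j$ with $a\le j<b$. Every edge also catches itself, at the first element of any
block of size at least two. Hence some edge $f$ is caught by at least $|\GG|/2$
edges of $\GG$. The edges of $\GG$ catching $f$ at a given $j$ form an
$(S+j)$-split matching, so there are at most $N(S+j)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Partition a largest $S$-split submatching by Lemma~\ref{lem-label}. If
$S\ne[r-1]$, then applying Lemma~\ref{lem-average} to each class gives
\begin{equation}\label{eq-recursion}
N(S)\le 2\,w(S)\sum_{j\notin S}N(S+j).
\end{equation}
If $S=[r-1]$, then the blocks are singletons and distinct edges never
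$S$-overlap, so $N(S)\le w(S)$. Starting from $|\HH|=N(\emptyset)$, apply
\eqref{eq-recursion} $r-1$ times and then this last bound. The result is
$|\HH|\le2^{r-1}W$.
\end{proof}

\section{Lower bound construction}\label{sect-lower}

For a single chain, the construction below is a lexicographic form of the
blow-up constructions in~\cite{DGR22,AJKS,SZ}. The new feature is that all chains
are used together.

For $P\in\PP(S)$ and $i\in[r]$, let $\sigma_P(i)=1$ if the word of the block
containing $i$ starts with $\A$, and $\sigma_P(i)=-1$ otherwise. For
$j\in[r-1]$, let $\sigma_j(i)=1$ if $i\le j$, and $\sigma_j(i)=-1$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Fix an ordering of each set $\PP(S)$. A \emph{code} is a sequence of integers
\[
(\mathbf a_0,\ j_1,\ \mathbf a_1,\ j_2,\ \dots,\ j_{r-1},\ \mathbf a_{r-1}),
\]
where $j_1,\dots,j_{r-1}$ is a permutation of $[r-1]$, and $\mathbf a_k$ lists one
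number $a_P\in[m_P]$ for each of the $2^k$ patterns $P\in\PP(S_k)$, with
$S_k=\{j_1,\dots,j_k\}$. Each chain has $w(S_0)\cdots w(S_{r-1})$ codes, so there
are $W$ codes in all.

The vertices will be integer sequences, ordered lexicographically. Each code
gives an edge $e$, whose vertex $e_i$ is obtained by replacing every $a_P$ by
$\sigma_P(i)a_P$ and every $j_k$ by $\sigma_{j_k}(i)(j_k-r)$. The code can be read
off from the absolute values, so the edges are disjoint. Moreover:
\begin{itemize}
\item[($*$)] If $i=j_k$, then $e_i$ and $e_{i+1}$ agree before the position of
$j_k$, and in that position $e_i$ is negative and $e_{i+1}$ is positive.
\end{itemize}
In particular, $e_1<\dots<e_r$.

Consider two edges $e$ and $f$ whose codes first differ in position $p$, where
$e$ has the smaller entry. Let $S$ be the set of those $j_\ell$ that occur before
$p$. Then $e_i$ and $f_i$ have the same prefix before $p$. By ($*$), this prefix
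is constant on each block of $S$ and increases strictly from one block to the
next. So $\{e,f\}$ is $S$-split, and within a block the vertices of $e$ are
compared with those of $f$ by their entries in position $p$. There are two cases.
\begin{itemize}
\item[(a)] Position $p$ holds $a_P$, for some $P\in\PP(S)$. Then $e<_Pf$, so the
two edges form the pattern $P$.
\item[(b)] Position $p$ holds $j_k$, with value $j$ for $e$ and $j'>j$ for $f$.
As $|j-r|>|j'-r|$, within each block $I$ of $S$ the vertices $e_i$ with $i\le j$
are to the left of $f_I$, and those with $i>j$ are to the right of $f_I$. So the
two edges form the pattern $P\in\PP(S+j)$ with $\sigma_P=\sigma_j$.
\end{itemize}
Thus only collectable patterns occur.

Now consider a $P$-clique, where $P\in\PP(T)$ and $|T|=k$. Any two of its codes
first differ at $a_P$ or at $j_k$. If it is always at $a_P$, then the clique has
at most $m_P$ edges. This applies in particular when all its codes belong to the
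same chain. Otherwise $\sigma_P=\sigma_j$ for a unique $j$, and all codes in the
clique have $S_{k-1}=T\setminus\{j\}$. In both cases (a) and (b), at least one of
the two codes then has $j_k=j$. So all codes in the clique but at most one have
$j_k=j$, and these have distinct entries $a_P$. Hence the clique has at most
$m_P+1$ edges.
\end{proof}

\section{The asymptotic constant}\label{sect-asymptotic}

It remains to remove the factor $2$ from Lemma~\ref{lem-average} when $\mu$ is
large. The idea is that almost every edge in a label class has at most one long
gap $(e_j,e_{j+1})$ with $j\notin S$. Two edges with the same long gap can then,
with few exceptions, overlap only there. All implicit constants in this section
depend only on $r$.

\begin{proof}[Proof of Theorem~\ref{thm-asymptotic}]
The lower bound is trivial for $\mu=1$. For $\mu\ge2$, Theorem~\ref{thm-lower}
with $m_P-1$ in place of $m_P$ gives an admissible matching with at least
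$(1-1/\mu)^{2^r-1}W$ edges.

For the upper bound, keep the notation of Section~\ref{sect-upper}. Define
$W([r-1])=w([r-1])$, and $W(S)=w(S)\sum_{j\notin S}W(S+j)$ for $S\ne[r-1]$, so
that $W(\emptyset)=W$. We show by downward induction on $|S|$ that
\[
N(S)\le(1+O(\mu^{-2/3}))\,W(S).
\]
We have already seen this for $S=[r-1]$. So let $S\ne[r-1]$, and put
$M=\sum_{j\notin S}W(S+j)$. By Lemma~\ref{lem-label}, it suffices to prove
$|\GG|\le(1+O(\mu^{-2/3}))M$ for every $\GG$ as in Lemma~\ref{lem-average}. That
lemma and the induction hypothesis give $|\GG|=O(M)$.

Let $K=\lceil\mu^{2/3}\rceil$. Since $w(S+j)\ge\mu^2$ for $j\notin S$, we have
$K\le M$. We can therefore divide the vertices of $\GG$ into at most $K$
intervals, called \emph{cells}, with $O(M/K)$ vertices each. Call $j\notin S$
\emph{long} for $e$ if $e_j$ and $e_{j+1}$ are in different cells.

First consider the edges with two long indices $j\ne j'$. If we prescribe $j$,
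$j'$, and the cells of $e_j$ and $e_{j'}$, then these edges form an
$(S+j+j')$-split matching. So their total number is at most
\[
K^2\sum_{j\notin S}\ \sum_{j'\notin S+j}N(S+j+j')
=O\Bigl(K^2\sum_{j\notin S}\frac{W(S+j)}{w(S+j)}\Bigr)=O(K^2M/\mu^2).
\]

Every other edge lies in some $\GG_j$ with $j\notin S$, where $\GG_j$ is the set
of edges of $\GG$ having no long index except possibly $j$. If $\GG_j$ is
non-empty, choose $f\in\GG_j$ with $f_{j+1}$ as small as possible. Only $O(M/K)$
edges share a cell with $f$. Let $e$ be any of the remaining edges of $\GG_j$. For
a block $I$ not containing $j$, the intervals $e_I$ and $f_I$ lie inside two
different cells. So $e$ and $f$ must overlap on the block $\{a,\dots,b\}$
containing $j$, and hence $e_a<f_b$. Now $e_a$ and $e_j$ lie in one cell, while
$f_{j+1}$ and $f_b$ lie in another. Therefore $e_j<f_{j+1}\le e_{j+1}$. This shows
that the remaining edges form an $(S+j)$-split matching, so
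$|\GG_j|\le N(S+j)+O(M/K)$.

Altogether, using the induction hypothesis once more,
\[
|\GG|\le\sum_{j\notin S}N(S+j)+O\bigl(M/K+K^2M/\mu^2\bigr)
\le(1+O(\mu^{-2/3}))\,M.\qedhere
\]
\end{proof}

\end{document}
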